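\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\BV}[1]{\llbracket#1\rrbracket}
\newcommand{\sub}{\subseteq}
\newcommand{\st}{\;|\;}
\newcommand{\rest}{{\restriction}}
\newcommand{\img}{\text{``}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\Prikry}{P\v{r}\'{\i}kr\'{y}}
\newcommand{\Bukovsky}{Bukovsk\'{y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof of the \Bukovsky-Dehornoy theorem]{A short proof of the \Bukovsky-Dehornoy theorem for Boolean ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boolean ultrapowers, iterated ultrapowers, Prikry forcing}
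\subjclass[2020]{03E40, 03E55, 03C20}

\begin{abstract}
Fuchs and Hamkins proved that if a well-founded Boolean ultrapower has a simple skeleton, then its Boolean model is the intersection of the ultrapowers indexed by that skeleton. We give a short proof, in which both inclusions come from a single evaluation map, and in which the skeleton need not be directed. The observation behind it also shortens the proofs of their companion results: it shows that continuity is superfluous in their characterization of the Boolean model by uniform representations, and it treats their three examples of iterated ultrapowers at once. We add a \ZFC{} proof that no iterate of length greater than $\omega$ by a single normal measure is a Boolean ultrapower.
\end{abstract}

\maketitle

\section{Introduction}

The model case for this paper is the iteration $\langle M_n\st n\le\omega\rangle$ of the universe by a normal measure, with critical sequence $\vec\kappa$. Its last model is tied to \Prikry{} forcing in two ways:
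\begin{enumerate}
\item $\vec\kappa$ is a \Prikry{} sequence over $M_\omega$, by work of Solovay and Mathias \cite{Mathias},
\item $M_\omega[\vec\kappa]=\bigcap_{n<\omega}M_n$, by work of \Bukovsky{} \cite{Bukovsky} and Dehornoy \cite{Dehornoy78}.
\end{enumerate}
\Bukovsky{} also recognized $M_\omega$ as a Boolean ultrapower, and Fuchs and Hamkins \cite{FH} built a general theory on this. Every Boolean ultrapower $M$ carries a canonical generic filter $G$ and is a direct limit of ordinary ultrapowers $M_A$, one for each maximal antichain $A$. Their main theorem, \cite[Theorem 3.9]{FH}, states that
\[M[G]=\bigcap_{A\in\fA}M_A\]
whenever $\fA$ is a \emph{simple skeleton}. Roughly, this is a small directed family of antichains that generates $M$, and whose ultrapowers each contain the pullback of $G$. Our purpose is to give a short proof of this theorem.

The original proof has two stages. The first is a factor theorem, \cite[Theorem 3.3]{FH}, which identifies $M[G]$ with a Boolean model formed over $M_A$. It requires the construction of an isomorphism, and calculations with mixed names to see that this isomorphism is onto and commutes with the embeddings. In the second stage, a member of the intersection is converted into a set of ordinals, the pullbacks of that set are represented by functions on antichains, and the set is rebuilt from the images of these functions.

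We use one map for both stages: send a name from $M_A$ into $M$, and evaluate it by $G$. This map is onto $M[G]$ simply because the names coming from $\V$ already suffice, and the truth lemma shows that $M_A$ can define it. That replaces the factor theorem. Pulling back along the same map replaces the conversion into ordinals. It remains to write a set as a union of intersections of its approximations. This last device is not new. It drives the classical theorem, as in Hayut's exposition \cite[Section 1]{Hayut}, and it is used in \cite{FH} as well. We arrange it so that it does not refer to the ordering of the antichains, and so directedness drops out of the hypotheses.

We fix a complete Boolean algebra $\B$ and an ultrafilter $U$ on it. The following standard facts about the construction, for which see Hamkins and Seabold \cite{HS}, are the only background needed for the main theorem.
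\begin{enumerate}
\item $N=\V^\B/U$ is the Boolean model, $M=\check{\V}_U\sub N$ is the Boolean ultrapower, $j:\V\to M$ is the elementary embedding $x\mapsto[\check x]_U$, and $G=[\dot G]_U$. Except in Subsection \ref{subsec:ill}, these models are assumed to be well-founded and are taken to be transitive.
\item $G$ is an $M$-generic ultrafilter on $j(\B)$, $U=j^{-1}\img G$, $N=M[G]$, and $[\tau]_U=j(\tau)^G$ for every $\B$-name $\tau$. Thus
\[\tag{$\dagger$} N=\{j(\tau)^G\st\tau\in\V^\B\}.\]
\item For a maximal antichain $A\sub\B$, let $U_A=\{X\sub A\st\bigvee X\in U\}$, let $j_A:\V\to M_A$ be the ultrapower by $U_A$, and let $b_A$ be the unique member of $G\cap j(A)$. The map $\pi_A([f]_{U_A})=j(f)(b_A)$ is an elementary embedding of $M_A$ into $M$, and $\pi_A\circ j_A=j$. We write $H_A$ for its range.
\item Since $H_B$ is an elementary submodel of $M$ containing $\ran(j)$, we have $H_A\sub H_B$ whenever $b_A\in H_B$. This applies in particular if $B$ refines $A$. Every member of $M$ lies in some $H_A$.
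\end{enumerate}

Section \ref{sec:main} contains the complete proof of the main theorem, followed by its ill-founded version. The other two sections are not needed for it. They use names from $\V$ in the same way to treat the companion results of \cite{FH}: uniform representations in Section \ref{sec:uniform}, and iterated ultrapowers in Section \ref{sec:iterations}. No result of \cite{FH} is assumed anywhere.

\section{The intersection theorem}
\label{sec:main}

\subsection{Simple antichains and skeletons}

We begin with the notions introduced by Fuchs and Hamkins.

\begin{defn}
\label{def:skeleton}
A maximal antichain $A$ is \emph{simple} if $G_A:=\pi_A^{-1}\img G$ belongs to $M_A$. A \emph{skeleton} is a set $\fA$ of maximal antichains that is directed under refinement and satisfies
\begin{enumerate}
\item[(S1)] $j\img\fA\in N$,
\item[(S2)] $M=\bigcup_{A\in\fA}H_A$.
\end{enumerate}
A skeleton is \emph{simple} if all its members are.
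\end{defn}

For a $j_A(\B)$-name $\sigma\in M_A$, put
\[e_A(\sigma)=\pi_A(\sigma)^G.\]

\begin{lem}
\label{lem:evaluation}
If $A$ is simple, then $e_A$ is definable in $M_A$ and has range $N$. In particular, $N\sub M_A$.
\end{lem}

\begin{proof}
The values of $e_A$ lie in $M[G]=N$, and they exhaust $N$ by $(\dagger)$, since $e_A(j_A(\tau))=j(\tau)^G$. By the truth lemma over $M$ and the elementarity of $\pi_A$,
\[e_A(\sigma)\in e_A(\tau)\iff\pi_A(\BV{\sigma\in\tau}^{M_A})\in G\iff\BV{\sigma\in\tau}^{M_A}\in G_A,\]
and likewise for equality. So $e_A$ induces an isomorphism from the names of $M_A$ modulo $G_A$ onto $\langle N,\in\rangle$. As $G_A\in M_A$, this quotient is definable in $M_A$, using Scott's trick. It is extensional, well-founded and set-like in $\V$, hence in the inner model $M_A$. Therefore $M_A$ can form its transitive collapse, and since $N$ is transitive, the collapsing map is the one induced by $e_A$.
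\end{proof}

\begin{lem}
\label{lem:limit}
Let $\fA$ satisfy \textup{(S1)} and \textup{(S2)}, and let $S\sub M$. If $\pi_A^{-1}\img S\in M_A$ for every $A\in\fA$, then $S\in N$.
\end{lem}

\begin{proof}
Let $S_A=\pi_A(\pi_A^{-1}\img S)\in M$, so that $S_A\cap H_A=S\cap H_A$. Then
\[\tag{$*$} S=\bigcup_{A\in\fA}\ \bigcap\{S_B\st B\in\fA\text{ and }b_A\in H_B\}.\]
Indeed, if $z\in S$, choose $A\in\fA$ with $z\in H_A$. Any $H_B$ containing $b_A$ contains $z$, and then $z\in S_B$. Conversely, if $z$ lies in the intersection indexed by $A$, choose $B\in\fA$ with $\langle b_A,z\rangle\in H_B$. Then $z\in S_B\cap H_B\sub S$.

Now every subset of $N$ of the form $\{z_A\st A\in\fA\}$ belongs to $N$ (cf.\ \cite[Theorem 28]{HS}): writing $z_A=j(\tau_A)^G$ by $(\dagger)$, this subset is $\{(j(\vec\tau)_C)^G\st C\in j\img\fA\}$, and (S1) applies. So each intersection in $(*)$ is in $N$, and then so is their union.
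\end{proof}

\begin{thm}[Fuchs and Hamkins]
\label{thm:main}
If $\fA$ is a simple skeleton, or just a set of simple maximal antichains satisfying \textup{(S1)} and \textup{(S2)}, then
\[N=\bigcap_{A\in\fA}M_A.\]
\end{thm}

\begin{proof}
Lemma \ref{lem:evaluation} gives the inclusion from left to right. For the other, let $x$ be in the intersection. By $\in$-induction we may assume $x\sub N$. By $(\dagger)$, there is a set $T$ of $\B$-names with $x\sub\{j(\tau)^G\st\tau\in T\}$. Put
\[S=\{\sigma\in j(T)\st\sigma^G\in x\}.\]
For $A\in\fA$, the set $\pi_A^{-1}\img S=\{\sigma\in j_A(T)\st e_A(\sigma)\in x\}$ belongs to $M_A$, by Lemma \ref{lem:evaluation}. So $S\in N$ by Lemma \ref{lem:limit}, and hence $x=\{\sigma^G\st\sigma\in S\}\in N$.
\end{proof}

By Lemma \ref{lem:evaluation}, adding further simple antichains does not change the intersection. So under the same hypothesis, $N$ is the intersection of the $M_A$ over all simple $A$, and over all $A$ if every maximal antichain is simple. This is \cite[Theorem 3.10]{FH}.

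\subsection{The ill-founded case}
\label{subsec:ill}

Let $U$ now be arbitrary. A collection of elements of a model is \emph{coded} in that model if it consists of the members, in the model's sense, of one of its elements. In Definition \ref{def:skeleton}, we now ask that $G_A$ be coded in $M_A$ and that $j\img\fA$ be coded in $N$. The background facts remain true, with $\sigma^G$ computed in $N$.

\begin{thm}
\label{thm:ill}
Let $\fA$ satisfy \textup{(S1)} and \textup{(S2)}.
\begin{enumerate}
\item If $S\sub M$ and $\pi_A^{-1}\img S$ is coded in $M_A$ for every $A\in\fA$, then $S$ is coded in $N$.
\item A maximal antichain $A$ is simple iff $\pi_A^{-1}\img S$ is coded in $M_A$ for every $S\sub M$ that is coded in $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Lemma \ref{lem:limit}, whose proof did not use well-foundedness. In (2), the implication from right to left is the case $S=G$. For the converse, let $j(\tau)^G$ code $S$. By the truth lemma,
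\[\pi_A^{-1}\img S=\{u\in M_A\st\BV{\check u\in j_A(\tau)}^{M_A}\in G_A\}.\]
If $G_A$ is coded in $M_A$, then so is this collection, by separation in $M_A$, as only set many $u$ give a nonzero Boolean value there.
\end{proof}

Thus the converse of (1) holds for all $S$ exactly when every member of $\fA$ is simple. If all maximal antichains are simple, then $S$ is coded in $N$ iff all its pullbacks are coded. These are the assertions of \cite[Theorem 3.12]{FH}.

\section{Uniform representations without continuity}
\label{sec:uniform}

In the absence of a skeleton, Fuchs and Hamkins describe $N$ by asking that the pullbacks of a set be represented by a single function. Fix a dense set $\P\sub\B\setminus\{0\}$ containing $1$. In this section, all conditions are taken from $\P$, and all antichains are maximal antichains contained in $\P$.

\begin{defn}[\cite{FH}]
Let $x\sub M$, and let $\vec x$ be a function defined on the conditions that lie below some member of the antichain $A$. Then $\vec x$ is an \emph{eventually uniform representation} of $x$ if $[\vec x\rest B]_{U_B}=\pi_B^{-1}\img x$ for every $B$ refining $A$. It is \emph{uniform} if $A=\{1\}$. It is \emph{continuous} if for every $y$ there are densely many $q$ such that the truth value of ``$y\in x_r$'' is the same for all $r\le q$. We call $x$ \emph{CEU} if it has a continuous, eventually uniform representation.
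\end{defn}

Applying $\pi_B$, the requirement at $B$ becomes
\[\tag{$**$} j(\vec x)_{b_B}\cap H_B=x\cap H_B.\]
With continuity as an additional assumption, the next theorem is \cite[Lemma 4.5]{FH}.

\begin{thm}
\label{thm:EU}
If $x\sub M$ has an eventually uniform representation, then $x\in N$.
\end{thm}

\begin{proof}
Let $\vec x$ be such a representation, below $A$, and let
\[\tau=\{\langle\check y,q\rangle\st q\in\mathrm{dom}(\vec x)\text{ and }y\in x_r\text{ for all }r\le q\}.\]
We show that $x=j(\tau)^G$. Call $p\in\mathrm{dom}(\vec x)$ \emph{correct for $y$} if either $y\in x_p$ and $p\Vdash\check y\in\tau$, or $y\notin x_p$ and $p\Vdash\check y\notin\tau$.

For each $y$, such conditions are dense. To see this, let $p\in\mathrm{dom}(\vec x)$. If $\langle\check y,q\rangle\in\tau$ for some $q\le p$, then $q$ is correct for $y$. Otherwise $p\Vdash\check y\notin\tau$, and there is an $r\le p$ with $y\notin x_r$. This $r$ is correct for $y$.

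Now let $z\in M$, say $z=j(f)(b_B)$ with $B$ refining $A$. Refine $B$ to an antichain $C$ whose members below any $b\in B$ are correct for $f(b)$. Then $z\in H_C$ and $b_C\le b_B$, so by elementarity, $b_C$ is correct for $z$ with respect to $j(\vec x)$ and $j(\tau)$. Using $(**)$ and $b_C\in G$, we get
\[z\in x\iff z\in j(\vec x)_{b_C}\iff z\in j(\tau)^G.\]
As $j(\tau)^G\sub M$, this completes the proof.
\end{proof}

For the converse we follow \cite[Lemma 4.6]{FH}, but take the name from $\V$. The representation is then uniform outright.

\begin{thm}
\label{thm:CU}
If $G$ has a uniform representation, then every $x\in N$ with $x\sub M$ has a continuous uniform representation.
\end{thm}

\begin{proof}
Let $\vec G$ represent $G$ uniformly. For each antichain $B$, the pullback $G_B$ is an ultrafilter containing $[\mathrm{id}]_{U_B}$. So for $U_B$-almost all $p\in B$, $G_p$ is an ultrafilter on $\B$ containing $p$. After changing the exceptional values, we may assume that this holds for all $p\in\P$.

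Write $x=j(\tau)^G$, and let $x_p=\{y\st\BV{\check y\in\tau}\in G_p\}$. If $z\in H_B$, then $v=\BV{\check z\in j(\tau)}^M$ is in $H_B$ too, so $(**)$ for $\vec G$ gives
\[z\in j(\vec x)_{b_B}\iff v\in j(\vec G)_{b_B}\iff v\in G\iff z\in x.\]
Hence $\vec x$ represents $x$ uniformly. If $q$ decides $\check y\in\tau$, then the truth value of ``$y\in x_r$'' agrees with that decision for all $r\le q$, so $\vec x$ is continuous.
\end{proof}

A \emph{code} for a set $x$ is a well-founded extensional relation on a set of ordinals whose collapse is the transitive closure of $\{x\}$. We recover \cite[Theorems 4.7--4.9]{FH}.

\begin{cor}
Suppose that $G$ has a uniform representation, and let $I=\bigcap_{A\sub\P}M_A$.
\begin{enumerate}
\item A subset of $M$ belongs to $N$ iff it is CEU.
\item $N=\{x\in I\st x\text{ has a CEU code}\}$.
\item $N=I$ iff every subset of $M$ that belongs to $I$ is CEU.
\end{enumerate}
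All three statements remain true if continuity is omitted.
\end{cor}

\begin{proof}
Part (1), with or without continuity, combines the last two theorems. Every $A\sub\P$ is simple, so $N\sub I$ by Lemma \ref{lem:evaluation}. Part (2) follows, since codes are subsets of $M$, and a set is in $N$ iff it has a code in $N$.

In (3), the forward implication follows from (1). For the converse, let $x\in I$, where we may assume $x\sub N$, and define $S\sub M$ as in the proof of Theorem \ref{thm:main}. It is computed from $j(T)$, $G$ and $x$, which lie in every $M_A$ with $A\sub\P$, so $S\in I$. Thus $S\in N$ by (1), and hence $x\in N$.
\end{proof}

\section{Which iterations are Boolean ultrapowers}
\label{sec:iterations}

\subsection{One argument for three examples}

Consider an iteration $\langle M_i,k_{i,l}\st i\le l\le\theta\rangle$ of $\V$ by normal measures, with increasing critical points $\vec\lambda=\langle\lambda_i\st i<\theta\rangle$, and write $k=k_{0,\theta}$. As usual, every member of $\ran(k_{i,\theta})$ has the form $k(f)(\lambda_{l_1},\ldots,\lambda_{l_n})$ with $l_1,\ldots,l_n<i$. The following criterion is a relative of \cite[Theorem 38]{HS}, with names in place of antichains.

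\begin{thm}
\label{thm:iteration}
Suppose that $i<\lambda_i$ for all $i<\theta$, that $F\sub k(\B)$ is an $M_\theta$-generic ultrafilter, and that $\vec\lambda=k(\dot c)^F$ for some $\B$-name $\dot c$. Then for $U=k^{-1}\img F$, we have $j=k$, $M=M_\theta$ and $N=M_\theta[F]$.
\end{thm}

\begin{proof}
By the truth lemma, $[\tau]_U\mapsto k(\tau)^F$ is an elementary embedding of $\V^\B/U$ into $M_\theta[F]$. Its range $H$ contains $F$, $\vec\lambda$ and every $k(x)$.

We show by induction on $i\le\theta$ that $\ran(k_{i,\theta})\sub H$. For $l<i$, the induction hypothesis gives $l=k_{l,\theta}(l)\in H$, and therefore $\lambda_l=\vec\lambda(l)\in H$. These critical points generate $\ran(k_{i,\theta})$ over $\ran(k)$, which completes the induction.

So $M_\theta\sub H$, and as $F\in H$, it follows that $H=M_\theta[F]$. The embedding is thus the transitive collapse of $\V^\B/U$. It takes $[\check x]_U$ to $k(x)$, so $j=k$ and $M=M_\theta$.
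\end{proof}

In each of the three examples of \cite[Section 2]{FH}, it is known that $\vec\lambda$ is the generic sequence of an $M_\theta$-generic filter on the image of the forcing. So we can take $\dot c$ to be the canonical name for the generic sequence, and only the conditions on the critical points remain to be checked.
\begin{enumerate}
\item For \Prikry{} forcing \cite{Mathias}, one iterates a normal measure and $\theta=\omega$. For Magidor forcing \cite{Dehornoy83,Fuchs14}, one applies the images of a Mitchell-increasing sequence of $\theta<\kappa$ normal measures on $\kappa$. In both cases the $\lambda_i=k_{0,i}(\kappa)$ increase, and $i<\kappa\le\lambda_i$.
\item For generalized \Prikry{} forcing, adding one point below each member of a discrete sequence $\vec\kappa$ of measurable cardinals with normal measures $\vec U$, one applies $k_{0,i}(\vec U)_i$ at stage $i$, for as long as this is defined \cite[Corollary 2]{Fuchs05}. By discreteness and elementarity, $i<k_{0,i}(\vec\kappa)_i=\lambda_i$. Consequently, for $l<i$, the map $k_{l,i}$ fixes $l$, and $\lambda_l\le k_{l,i}(\lambda_l)=k_{0,i}(\vec\kappa)_l<\lambda_i$.
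\end{enumerate}
This proves \cite[Theorems 2.2, 2.6 and 2.13]{FH}, the first of which is due to \Bukovsky{} \cite{Bukovsky}. In the last example, no distinction between short, medium and long forcings is needed.

\subsection{Longer iterations of one measure}

Fuchs and Hamkins show that an iterate of length greater than $\omega$ by one normal measure is not a Boolean ultrapower, under either of two additional hypotheses \cite[Theorems 2.3 and 2.4]{FH}. No additional hypothesis is needed. The first paragraph of the proof below is theirs. The second is a version of the fact, which we recall as folklore, that a model can be recovered from its ultrapower together with the measure. We then use a theorem of Woodin \cite[Corollary 6]{HKP}: if there is a nontrivial elementary embedding of the universe into an inner model, then the universe is not a set-forcing extension of that model.

\begin{thm}
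If $\mu$ is a normal measure and $\alpha>\omega$, then the $\alpha$-th iterate $M_\alpha$ of $\V$ by $\mu$ is not a Boolean ultrapower of $\V$.
\end{thm}

\begin{proof}
Suppose that $M_\alpha=M$. Let $\kappa_i$ and $\mu_i$ be the critical point and the measure at stage $i$. Writing $\kappa_n=j(\tau_n)^G$, we see that $\{\kappa_n\st n<\omega\}=\{(j(\vec\tau)_n)^G\st n<\omega\}$ is in $N$. The models $M_\omega$ and $M_\alpha$ have the same subsets of $\kappa_\omega$, and $\mu_\omega$ consists of those that contain all but finitely many $\kappa_n$. So $\mu_\omega\in N=M_\alpha[G]$. By the intermediate model theorem \cite[Chapter 15]{Jech}, the least inner model $W$ of \ZFC{} with $M_\alpha\sub W$ and $\mu_\omega\in W$ is a set-forcing extension of $M_\alpha$. Moreover $W\sub M_\omega$, and $\mu_\omega$ is a normal measure in $W$.

We claim that $W=M_\omega$. Let $k:M_\omega\to M_\alpha$ be the iteration map, and let $k'$ be the map obtained by iterating $W$ by $\mu_\omega$ for the same number of steps. If the claim fails, let $\gamma$ be least such that some $x\sub\gamma$ is in $M_\omega\setminus W$. Then $\gamma>\kappa_\omega$, and for $\xi<\gamma$ and $n<\omega$, the two models have the same functions from $[\kappa_\omega]^n$ to $\xi$. The image of $\xi$ under an iteration of given length is determined by these functions and the finite powers of $\mu_\omega$ \cite{Kunen}, so $k'(\xi)=k(\xi)$. Since $k(x)\in M_\alpha\sub W$, we obtain
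\[x=\{\xi<\gamma\st k'(\xi)\in k(x)\}\in W,\]
a contradiction.

Thus $M_\omega$ is a set-forcing extension of $M_\alpha$, although $k:M_\omega\to M_\alpha$ is nontrivial and definable in $M_\omega$. This contradicts Woodin's theorem, applied in $M_\omega$.
\end{proof}

\end{document}
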